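\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathbf V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Deg}{\operatorname{Deg}}

\title{Minimum distances of a positive proportion of\\ primitive narrow-sense BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The minimum distances of primitive narrow-sense BCH codes are known only
for sparse families of designed distances, and nearly all of these families
meet the BCH bound. We study all codes of length $n=p^m-1$ over a prime
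field $\F_p$ with designed distance at least $15n/16$, and show that
meeting the bound is exceptional. As $n\to\infty$ with $p\geq37$ and
$m\geq2$, almost all of these codes have minimum distance exceeding their
Bose distance by more than $n^{1/3}$. For fixed $m$ and $p\to\infty$, we
find the asymptotic size of this gap for almost all codes in the range.
When $m\in\{2,3,5,6\}$ or $4\mid m$, we obtain the exact minimum distance
for a positive proportion of all primitive narrow-sense BCH codes of
length $p^m-1$. The proofs combine a factorization theorem for low-weight
codewords, valid up to degree linear in $p$, with a classification of the
ways in which the factors can avoid one another.
\end{abstract}

\section{Introduction}
The BCH bound is as old as the codes of Hocquenghem \cite{Hocquenghem}
and of Bose and Ray-Chaudhuri \cite{Bose}. When it is attained, and what
the minimum distance is when it is not, are still unanswered for most
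parameters, even for primitive narrow-sense codes. See
\cite[Ch.~9, Research Problem~9.1]{MS} and the surveys
\cite{Charpin,DingLi}.

In this paper $p$ is a prime, $m\geq2$, and $n=p^m-1$. We write
$\C_{(p,m,\delta)}$ for the $p$-ary primitive narrow-sense BCH code of
length $n$ and designed distance $\delta$, and $d$ for its minimum
distance. The largest designed distance that defines a given code is its
\emph{Bose distance} $d_B$, so $d\geq d_B\geq\delta$. Counting codes is
the same as counting Bose distances, and there are about $p^m/m$ of them.

Most exact results assert that $d=d_B$. They include the families of
Berlekamp \cite{Berlekamp}, Kasami and Lin \cite{KL}, Li \cite{Li}, and
Chen et al.\ \cite{Chen}. Zheng \cite{ZhengGood} characterized the
equality $d=\delta$ by the existence of a good zero-set and constructed
many such sets. A recent list of known cases is given in \cite{Xie}. In
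the other direction, Kasami and Tokura \cite{KT} found binary codes with
$d>d_B$. Zheng et al.\ \cite{ZhengEtAl} disproved Charpin's conjecture
$d\leq d_B+4$ by a family with gaps of order $n^{1/3}$, while noting that
the available evidence favors $d=d_B$ as the usual behavior. Zheng
\cite{ZhengExact} then found the exact distances in a larger family over
every alphabet. These lower bounds come from the divisibility of weights
in Reed--Muller codes. To our knowledge, for each fixed $m$ all published
families together cover a proportion of the codes that tends to zero as
$p\to\infty$.

Here we treat the whole range $\delta\geq15n/16$. Write
\begin{equation}\label{digits}
D=n-\delta=e_1p^{m-1}+e_2p^{m-2}+\cdots+e_m,\qquad 0\leq e_i<p.
\end{equation}
A Bose distance lies in our range exactly when $e_1<p/16$. For fixed $m$
and $p\to\infty$, this is a proportion $16^{-m}+o(1)$ of all codes.
Theorem~\ref{thm:distance} shows that almost all of them satisfy
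\[
d-d_B=
\begin{cases}
e_2\,p^{m-2}+O(p^{m-2})&\text{if $m$ is odd},\\
\min\{e_2,e_1-e_2\}\,p^{m-2}+O(p^{m-3/2})&\text{if $m$ is even}.
\end{cases}
\]
The typical gap thus has order $n/p$. The same theorem gives $d$ exactly
for almost all codes in the range when $m\in\{3,5\}$, and for
asymptotically half of them when $m\in\{2,6\}$ or $4\mid m$; see
Table~\ref{table}. Theorem~\ref{thm:almostall} allows $p\geq37$ and $m$
to vary freely. It shows that almost all codes in the range have
$d-d_B>n^{1/3}$ as $n\to\infty$. In particular, for almost all Bose
distances $\delta$ in the range, no good zero-set of cardinality
$\delta+1$ exists.

We view a codeword as a hypersurface in a twisted product of $m$ lines,
following Couvreur and Duursma \cite{CD}. Theorem~\ref{thm:factor} shows
that the hypersurface of a low-weight codeword splits into multilinear
components. The principle that low-weight words on a variety come from
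highly reducible divisors is known; see Little and Schenck \cite{LS}. It
is usually derived from Weil's bound, which here would require $e_1$ to be
at most of order $\sqrt p$ and would cover a vanishing proportion of the
codes. To reach $e_1<p/16$, uniformly in $m$, we adapt the osculating
hyperplane method of St\"ohr and Voloch \cite{SV}. (For another variant
involving two Frobenius maps, see \cite{AB}.) Factorization alone does not
give the distance, because the components may overlap. We determine how
they can avoid one another by studying three consecutive variables at a
time.

Section~II fixes notation. Section~III proves the factorization theorem,
and Section~IV studies the intersections of the factors. Section~V derives
the minimum distances. Section~VI states what remains open. Auxiliary
lemmas are proved in the appendix.

\section{Preliminaries}
The code $\C_{(p,m,\delta)}$ consists of the vectors
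$(c_\beta)_{\beta\in\F_{p^m}^*}$ over $\F_p$ with
$\sum_\beta c_\beta\beta^i=0$ for $1\leq i<\delta$. It is well known that
$\delta$ is a Bose distance if and only if its string of $m$ digits in
base $p$ is smallest among its cyclic shifts. Equivalently,
$(e_1,\ldots,e_m)$ is largest among its cyclic shifts. In that case
$e_1p^{m-1}\leq D\leq e_1n/(p-1)$, so $\delta\geq15n/16$ if and only if
$e_1<p/16$.

We use the following standard description, proved in the appendix.

\begin{lemma}\label{lem:poly}
The number $n-d$ is the largest number of zeros in $\F_{p^m}$ of a nonzero
polynomial $f\in\F_{p^m}[x]$ with $\deg f\leq D$ and
$f(\F_{p^m})\subseteq\F_p$.
\end{lemma}

Let $\Bbbk=\overline{\F}_p$ and $R=\Bbbk[x_0,\ldots,x_{m-1}]$, with indices
modulo $m$, and put $\partial_i=\partial/\partial x_i$. Let $\sigma$ be
the automorphism of $R$ that raises coefficients to the $p$th power and
sends $x_i$ to $x_{i+1}$. For $G\in R$ and $\alpha\in\F_{p^m}$, set
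\[
\hat\alpha=(\alpha,\alpha^p,\ldots,\alpha^{p^{m-1}}),\quad
Z(G)=\{\alpha\in\F_{p^m}:G(\hat\alpha)=0\},\quad
\Deg G=\deg G(x,x^p,\ldots,x^{p^{m-1}}).
\]
Then $(\sigma G)(\hat\alpha)=G(\hat\alpha)^p$. We call $G$
\emph{invariant} if $\sigma G=G$. A nonzero invariant polynomial has the
same degree in every variable, called its \emph{order}.

Every $f$ of degree at most $n$ equals $F(x,x^p,\ldots,x^{p^{m-1}})$ for a
unique $F\in R$ of degree less than $p$ in each variable. The polynomial
$f$ takes values in $\F_p$ if and only if $\sigma F-F$ vanishes at every
$\hat\alpha$, that is, if and only if $F$ is invariant. The order of $F$
is then $\lfloor\Deg F/p^{m-1}\rfloor$.

The polynomial $\prod_{c=1}^{e_1}(\Tr_{\F_{p^m}/\F_p}(x)-c)$ has degree
$e_1p^{m-1}$ and equally many zeros. Hence Lemma~\ref{lem:poly} provides
an invariant $F$ of order $e_1$ with
\begin{equation}\label{extremal}
e_1p^{m-1}\leq n-d=|Z(F)|\leq\Deg F\leq D.
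\end{equation}

An invariant polynomial $g$ of order one is multilinear. Such polynomials
correspond to the minimal value set polynomials with value set $\F_p$
described by Borges and Concei\c{c}\~ao \cite{BC}. The set of monomials of
$g$ is closed under cyclic shifts. So the digit string of $\Deg g$ is a
\emph{necklace}, by which we mean a nonzero binary string that is largest
among its cyclic shifts.

\begin{definition}
An invariant polynomial $g$ of order one has \emph{type I} if
$\partial_0\partial_1g=0$, and \emph{type II} otherwise.
\end{definition}

The second digit of $\Deg g$ is $0$ for type I and $1$ for type II. For
type I, no two cyclically adjacent digits are both $1$. Therefore
\begin{equation}\label{typeI}
|Z(g)|\leq\Deg g\leq M_m(p),\qquad\text{where }
M_m(p)=\sum_{i=0}^{\lfloor m/2\rfloor-1}p^{m-1-2i}.
\end{equation}

\section{Factorization of low-weight codewords}
Let $G\in R$ satisfy $G_0:=\partial_0G\neq0$. The equation
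$G(x_0+u,x_1+v,x_2,\ldots,x_{m-1})=G(x_0,\ldots,x_{m-1})$ has a unique
formal solution $u=\sum_{i\geq1}a_iv^i$ with $a_i\in R[1/G_0]$. Comparing
coefficients gives $a_i=A_i/G_0^{2i-1}$ for $i\leq3$, where $A_i$ is a form
of degree $2i-1$ in the Taylor coefficients of $G$. Put
\[
S_G=A_1A_3-A_2^2=G_0^6(a_1a_3-a_2^2).
\]
This is the numerator of a Schwarzian derivative. The following lemma is
proved in the appendix.

\begin{lemma}\label{lem:schwarz}
Let $G$ be irreducible and invariant of order $k$, where $p>2k$ and $p>3$.
If $G$ divides $S_G$, then $k=1$.
\end{lemma}

\begin{theorem}\label{thm:factor}
Let $F$ be invariant of order $e$, where $1\leq e<p/16$, and suppose that
$|Z(F)|\geq ep^{m-1}$. Then $F$ is a product of $e$ pairwise
nonproportional invariant polynomials of order one, each irreducible
in $R$.
\end{theorem}

\begin{proof}
We have $e/(p-1)\leq1/16$. Put $E=e(1+p+\cdots+p^{m-2})<p^{m-1}/16$. For
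$T\in R$ and $1\leq r\leq m-1$, write
\[
T^{[r]}=T(x_0,\ldots,x_r,x_r^p,\ldots,x_r^{p^{m-1-r}}).
\]
Then $Z(T^{[r]})=Z(T)$ and $T^{[m-1]}=T$.

\textit{Step 1: divisors of $F^{[r]}$.}
Let $H$ divide $F^{[r]}$, and let $h_i=\deg_{x_i}H$. For $-1\leq a<r$, set
\[
w_a(H)=\sum_{i=0}^rh_i\,p^{(i-a-1)\bmod m}.
\]
The substitution $x_i=x^{p^{(i-a-1)\bmod m}}$ sends distinct monomials of
$F$ to distinct powers of $x$, and it sends $F$ and $F^{[r]}$ to the same
polynomial. So it sends $H$ to a nonzero polynomial of degree at most
$w_a(H)$. This polynomial vanishes at $\alpha^{p^{a+1}}$ for every
$\alpha\in Z(H)$, whence $|Z(H)|\leq w_a(H)$. The same holds for
$F^{[r]}/H$, and
\[
w_a(H)+w_a(F^{[r]}/H)=w_a(F^{[r]})\leq ep^{m-1}+E.
\]
Since $|Z(F)|\geq ep^{m-1}$, it follows that
\begin{equation}\label{balance}
w_a(H)-E\leq|Z(H)|\leq w_a(H).
\end{equation}
For $0\leq a<r$ we have $0\leq w_a(H)-h_ap^{m-1}\leq E$. Thus $|Z(H)|$ is
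within $E$ of $h_ap^{m-1}$, and so
\begin{equation}\label{equaldeg}
h_0=h_1=\cdots=h_{r-1}.
\end{equation}
If $r=m-1$, the case $a=-1$ gives $h_{m-1}=h_0$ as well.

A divisor with $h_0<e$ has fewer than $ep^{m-1}$ zeros. Hence $F^{[r]}$
has no repeated factor involving $x_0$. Likewise, if $G$ is an irreducible
factor of $F$, then $G\cdot\sigma G$ cannot divide $F$, because
$Z(\sigma G)=Z(G)$. Since $\sigma G$ divides $F$, it is a scalar multiple
of $G$, and after scaling $G$ is invariant.

Fix such a factor $G$. Its order is less than $p$, so $G\nmid G_0$. Put
$B=G_0S_G$, which has degree at most $7e$ in each variable. We prove by
induction on $r$ that
\begin{equation}\label{claim}
\text{every irreducible factor of $G^{[r]}$ involving $x_0$ divides
$B^{[r]}$.}
\end{equation}
The case $r=m-1$ gives $G\mid S_G$, and Lemma~\ref{lem:schwarz} then
finishes the proof.

\textit{Step 2: the case $r=1$.}
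Suppose that $H(x_0,x_1)$ is an irreducible factor of $G^{[1]}$ with
$h_0\geq1$ and $H\nmid B^{[1]}$. Put
\[
w=w_{-1}(H)+w_0(H)=h_0(p^{m-1}+1)+h_1(p+1).
\]
By \eqref{balance}, $w\geq2w_0(H)-E>31E$, and therefore
\begin{equation}\label{many}
|Z(H)|\geq\frac w2-E>\frac{29}{62}\,w.
\end{equation}
By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, a polynomial of
bidegree at most $(b_0,b_1)$ that is not divisible by $H$ has at most
$h_0b_1+h_1b_0$ zeros on the curve $H=0$, counted with multiplicity. If
$T\in R$ has degree at most $je$ in each variable, this bound for $T^{[1]}$
is at most $jw/16$.

Set $u=x_1^{p^{m-1}}-x_0$ and $v=x_0^p-x_1$, and define
\[
\Psi=(A_1G_0^2)^{[1]}u-(A_1^2G_0)^{[1]}v-A_2^{[1]}uv.
\]
Let $\alpha\in Z(H)$ satisfy $G_0(\hat\alpha)\neq0$. The curve $H=0$ is
smooth at $(\alpha,\alpha^p)$, the function $v$ is a local parameter
there, and $u$ vanishes there. The polynomial
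\[
G(x_0+u,x_1+v,x_1^p,\ldots,x_1^{p^{m-2}})
=G(x_1^{p^{m-1}},x_0^p,x_1^p,\ldots,x_1^{p^{m-2}})
\]
is a $p$th power that vanishes at this point. In the local ring of the
curve we therefore have $u\equiv a_1v+a_2v^2+a_3v^3\pmod{v^4}$, and
\begin{equation}\label{osculate}
\Psi=G_0^3(a_1u-a_1^2v-a_2uv)\equiv G_0^{-3}S_G\,v^3\pmod{v^4}.
\end{equation}

If $H\mid\Psi$, then \eqref{osculate} gives $B(\hat\alpha)=0$ for all
$\alpha\in Z(H)$. Hence $|Z(H)|\leq7w/16$, contrary to \eqref{many}.

If $H\nmid\Psi$, note that $uv$ has bidegree $(p+1,p^{m-1}+1)$. So $\Psi$
has at most $w+3w/16$ zeros on the curve. By \eqref{osculate}, each
$\alpha\in Z(H)$ gives a zero of $G_0^{[1]}$ or a zero of $\Psi$ of order
at least three. Thus
\[
|Z(H)|\leq\frac w{16}+\frac13\cdot\frac{19w}{16}=\frac{11}{24}\,w,
\]
again contrary to \eqref{many}.

\textit{Step 3: from $r$ to $r+1$.}
Assume \eqref{claim} for some $r\leq m-2$. Suppose that $H$ is an
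irreducible factor of $G^{[r+1]}$ with $h=h_0\geq1$ and $H\nmid B^{[r+1]}$.
By \eqref{equaldeg}, $h_r=h$. So the resultant $\rho$ of $H$ and
$B^{[r+1]}$ with respect to $x_0$ is nonzero and has degree at most $14eh$
in $x_r$.

Let $\mathcal O$ be the localization of $\Bbbk[x_1,\ldots,x_{r+1}]$ at the
prime $\pi=x_{r+1}-x_r^p$. The leading coefficient of $H$ in $x_0$ has
degree less than $p$ in $x_r$, so it is a unit of $\mathcal O$. Hence
$\mathcal O[x_0]/(H)$ is free of rank $h$. Modulo $\pi$, the polynomial $H$
divides $G^{[r]}$. Its irreducible factors involving $x_0$ are distinct by
Step~1, and they divide $B^{[r]}$ by \eqref{claim}. So multiplication by
$B^{[r+1]}$ on $\mathcal O[x_0]/(H)$ is zero modulo $\pi$. Its determinant
is $\rho$ up to a unit, and therefore $\pi^h\mid\rho$. This forces
$ph\leq14eh$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:necklace}
Let $1\leq e_1<p/16$. There is an integer $D^*$ with $n-d\leq D^*\leq D$
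whose digit string is a coordinatewise sum of $e_1$ necklaces. Moreover,
$d=\delta$ if and only if there are invariant polynomials
$g_1,\ldots,g_{e_1}$ of order one with pairwise disjoint zero sets such
that $|Z(g_i)|=\Deg g_i$ for all $i$ and $\sum_i\Deg g_i=D$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:factor} to the polynomial $F=g_1\cdots g_{e_1}$ in
\eqref{extremal}, and take $D^*=\sum_i\Deg g_i$. No carries occur in this
sum. We have $n-d\leq\sum_i|Z(g_i)|\leq D^*\leq D$, so $d=\delta$ forces
equality throughout. The converse follows from Lemma~\ref{lem:poly}.
\end{proof}

\section{Intersections of the factors}
In this section $m$ and $\varepsilon>0$ are fixed and $p$ is sufficiently
large. Implied constants depend only on $m$ and $\varepsilon$. We let $F$
be as in Theorem~\ref{thm:factor} and assume that at least $\varepsilon p$
of its factors have type I. The word \emph{factor} always refers to one of
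the $e$ irreducible factors of $F$.

\subsection{Stable subvarieties}
Write $\V(\cdot)$ for a zero locus in $\Bbbk^m$. An irreducible subvariety
of codimension two is \emph{stable} if its ideal is preserved by $\sigma$.
Two factors $g,h$ \emph{share} it if it lies in $\V(g,h)$. Its degree is
then at most $m^2$.

Choose a basis $(\omega_j)$ of $\F_{p^m}$ over $\F_p$ and substitute
$x_i=\sum_j\omega_j^{p^i}y_j$. In the coordinates $y_j$, the map $\sigma$
acts on coefficients only, and the points $\hat\alpha$ form $\F_p^m$.
Stable subvarieties are thus absolutely irreducible varieties over $\F_p$.
By the Lang--Weil estimate \cite{LW}, a shared stable subvariety contains
$(1+o(1))p^{m-2}$ points $\hat\alpha$, and two distinct ones have
$O(p^{m-3})$ of them in common.

Given an ordering of the factors, call a factor \emph{wasteful} if it
shares at least four distinct stable subvarieties with earlier factors.
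Every factor has at most $p^{m-1}+p^{m-2}+O(p^{m-3})$ zeros. Hence
\begin{equation}\label{waste}
\text{a wasteful factor adds at most $(p-2)p^{m-2}$ new zeros.}
\end{equation}

For $m\geq3$, put $K=\Bbbk(x_3,\ldots,x_{m-1})$. The \emph{slice} of two
factors $g,h$ is the locus $g=h=0$ in affine space over $K$ with
coordinates $x_0,x_1,x_2$. We shall use the following test.
\begin{quote}
$(*)$ If the slice is an absolutely irreducible curve on which $x_0$ or
$x_2$ is nonconstant, then the corresponding component of $\V(g,h)$ is
stable.
\end{quote}
Indeed, $\sigma$ maps the components on which $x_2,\ldots,x_{m-1}$ are
algebraically independent bijectively to those on which
$x_3,\ldots,x_{m-1},x_0$ are algebraically independent. Under the
hypothesis, both sets must consist of the given component alone.

Let $\chi$ be the quadratic character of $\F_p$. The next lemma is a
standard consequence of Weil's bound and is proved in the appendix.

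\begin{lemma}\label{lem:char}
Let $T\subseteq\F_p$ with $|T|\geq24\sqrt p$. Up to scalar multiples, at
most $8p/|T|$ squarefree polynomials $\phi\in\F_p[t]$ of degree one or two
satisfy $\bigl|\sum_{t\in T}\chi(\phi(t))\bigr|\geq|T|/2$.
\end{lemma}

\subsection{Factors of type I}
A \emph{pencil} is the $\F_p$-span of two factors of type I. For $m\geq3$,
a factor of type I has the form $g=a(x_1-H_g)$, where $a\in K^*$ and
$H_g\in K[x_0,x_2]$ has degree at most one in each variable. Distinct
factors have distinct $H_g$. We identify $H_g$ with its $2\times2$
coefficient matrix, and say that $g$ and $g'$ \emph{cross} if $H_g-H_{g'}$
has rank two. For $m=2$, factors of type I define lines, and crossing means
that the lines are not parallel.

\begin{lemma}\label{lem:cross}
If $g$ and $g'$ cross, they share a stable subvariety $W(g,g')$, and every
factor of type I vanishing on it lies in their pencil. Three factors of
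type I, no two of which cross, lie in one pencil.
\end{lemma}

\begin{proof}
This is clear for $m=2$, so let $m\geq3$. Let $g,g',g''$ be distinct
factors of type I, and put $\theta=(H_{g''}-H_g)/(H_{g'}-H_g)$. The three
factors are linearly dependent over $K(x_2)$ exactly when
$\theta\in K(x_2)$, and likewise for $K(x_0)$. Since $\sigma$ maps $K(x_2)$
onto $K(x_0)$, either condition implies the other. Then $\theta\in K$, and
$g''=\mu g+\mu'g'$ with $\mu,\mu'\in K$. Now apply $\sigma$. As $g,g'$ are
independent over $K(x_0)$, which contains both $K$ and $\sigma K$, we get
$\sigma\mu=\mu$ and $\sigma\mu'=\mu'$. Hence $\mu,\mu'\in\F_p$. So the
three factors lie in a pencil whenever $\theta\in K(x_0)\cup K(x_2)$.

If $g,g'$ cross, then $H_{g'}-H_g$ is absolutely irreducible and involves
both variables, so $(*)$ gives $W(g,g')$. If $g''$ vanishes on it, then
$H_{g'}-H_g$ divides $H_{g''}-H_g$, and $\theta\in K$. Finally, two
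matrices of rank one whose difference has rank one have the same row space
or the same column space. So $\theta\in K(x_0)\cup K(x_2)$ if no two of
the three factors cross.
\end{proof}

\begin{lemma}\label{lem:pencil}
There is $\varepsilon_1>0$, depending only on $\varepsilon$, and a pencil
whose set $\mathcal P$ of factors satisfies
$|\mathcal P|\geq\varepsilon_1p$. Every other factor of type I shares at
least four stable subvarieties with members of $\mathcal P$.
\end{lemma}

\begin{proof}
Order the factors and put $s=\lceil1/\varepsilon\rceil$. The sum of
$|Z(g)|$ over all factors exceeds $|Z(F)|$ by less than $p^{m-1}/16$. If
$\varepsilon p/2$ factors each shared $s$ stable subvarieties with earlier
ones, this excess would be at least $(1/2-o(1))p^{m-1}$. So there is a set
$\mathcal I$ of at least $\varepsilon p/2$ factors of type I, each sharing
fewer than $s$ stable subvarieties with earlier ones.

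Let $\mu$ be the largest number of factors in a pencil. By
Lemma~\ref{lem:cross}, the last member $g$ of $\mathcal I$ crosses at most
$(s-1)\mu$ other members. Remove $g$ and these members. If any remain, do
the same with the last remaining member $g'$. All members still left lie
in the pencil of $g$ and $g'$. Hence $\varepsilon p/2\leq(2s+1)\mu$, which
proves the first assertion.

Let $g,g'\in\mathcal P$ be distinct, and let $g''\notin\mathcal P$ have
type I. For $m\geq3$, the matrices of the members of $\mathcal P$ are
$H_g+c(H_{g'}-H_g)$ for distinct $c\in K$. The polynomial
$\det(H_g+c(H_{g'}-H_g)-H_{g''})$ in $c$ is nonzero, since otherwise no two
of $g,g',g''$ would cross. So $g''$ crosses all but at most two members of
$\mathcal P$. This also holds for $m=2$. The resulting stable subvarieties
are distinct by Lemma~\ref{lem:cross}.
\end{proof}

\subsection{Factors of type II}
Fix $\mathcal P$ as in Lemma~\ref{lem:pencil}, and fix distinct
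$g,g'\in\mathcal P$. Angle brackets denote spans over $\Bbbk$.

\begin{lemma}\label{lem:typeII}
Every factor $h$ of type II satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item It shares at least four stable subvarieties with members of
$\mathcal P$.
\item The integer $m$ is even, $g,g'\in\langle1,U,\bar U\rangle$, and
$h\in\langle1,U,\bar U,U\bar U\rangle$. Here $U$ is a nonconstant
multilinear polynomial in $x_0,x_2,\ldots,x_{m-2}$ that does not depend on
$h$, and $\bar U=\sigma U$, $\sigma\bar U=U$.
\item We have $m\geq3$ and $h\in K^*\cdot(\gamma_1\gamma_2-\ell^2)$, where
$\gamma_1,\gamma_2,\ell$ have degree one in $x_0,x_1,x_2$ and form an
affine coordinate system over $K$. The pair $(\gamma_1,\gamma_2)$ belongs
to a set of $O(1)$ bases of $\langle g,g'\rangle$ that does not depend
on $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=2$, (b) holds with $U=x_0$. Let $m\geq3$, and assume that (a) fails.

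\textit{Step 1: a square root.}
Consider the function $t=-g/g'$ on $\V(h)$. Over $K(x_2)$, the equation
$h=0$ defines an absolutely irreducible conic in the $(x_0,x_1)$-plane,
while $g$ and $g'$ define distinct lines. So $t$ is transcendental over
$K(x_2)$, and the function field of $\V(h)$ has degree at most two over
$K(x_2,t)$. Applying $\sigma$ shows that $t$ is also transcendental over
$K(x_0)$.

Regard $\V(h)$ as a variety over $\F_p$ in the coordinates $y_j$. Let $X$
be the curve whose function field is the algebraic closure of $\F_p(t)$ in
that of $\V(h)$. By the previous paragraph, $X$ has degree at most two over
the $t$-line. Solving $h=0$ for $x_1$ shows that $\V(h)$ is rational over
$\Bbbk$, so $X$ has genus zero by L\"uroth's theorem. The map
$\V(h)\dashrightarrow X$ is thus given over $\Bbbk$ by a rational function
of bounded degree in $m-1$ variables, and its generic fiber is absolutely
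irreducible. By Noether's irreducibility forms
\cite[Ch.~V, Theorem~2A]{Schmidt}, all but $O(1)$ fibers are irreducible.
So all but $O(1)$ points of $X(\F_p)$ give stable subvarieties of $\V(h)$.
They are distinct, and a point above $\tau\in\F_p$ gives one inside
$\V(g+\tau g')$.

Let $T$ be the set of $\tau\in\F_p$ for which $g+\tau g'$ is proportional
to a member of $\mathcal P$. Since (a) fails, only $O(1)$ points of
$X(\F_p)$ lie above $T$. Hence $X$ has degree two. Its function field is
$\F_p(t,\sqrt{\phi(t)})$ with $\phi$ squarefree of degree one or two, and
$\chi(\phi(\tau))=-1$ for all but $O(1)$ elements $\tau\in T$. By
Lemma~\ref{lem:char}, there are $O(1)$ possibilities for the two branch
points of $X$. Let $\gamma_1,\gamma_2\in\langle g,g'\rangle$ be fixed
polynomials corresponding to these two values of $t$. Then
$\gamma_1/\gamma_2$ is a square in the function field $K(x_0,x_2)$ of
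$\V(h)$.

\textit{Step 2: three variables.}
Write $h=Ax_1+B$ and $\gamma_i=b_ix_1+H_i$, where $A,B,H_i\in K[x_0,x_2]$
and $b_i\in K$. The polynomial $A$ involves both $x_0$ and $x_2$, and we
may assume $b_1\neq0$. On $\V(h)$ we have $A\gamma_i=AH_i-b_iB$, and the
right side has degree at most two in each variable. The ratio
$\gamma_1/\gamma_2$ is a square involving both variables. Therefore
\begin{equation}\label{squares}
AH_i-b_iB=cP_i^2\qquad(i=1,2),
\end{equation}
where $c\in K^*$ and $P_1,P_2\in K[x_0,x_2]$ are nonproportional and have
degree at most one in each variable. Eliminating $B$ gives
\begin{equation}\label{elim}
A(b_2H_1-b_1H_2)=c(b_2P_1^2-b_1P_2^2)\neq0.
\end{equation}
For $j\in\{0,2\}$, the coefficient of $x_j^2$ in \eqref{squares} gives
\begin{equation}\label{top}
\partial_jA\cdot\partial_jH_i=c(\partial_jP_i)^2.
\end{equation}
These derivatives have degree at most one in a single variable. So
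$\partial_jP_i$ and $\partial_jH_i$ are $K$-multiples of $\partial_jA$.

If $A$ contains the monomial $x_0x_2$, it follows that $P_i,H_i\in K+KA$.
Otherwise $A$, $P_i$ and $H_i$ have total degree at most one. If the
linear parts of $P_1,P_2$ are dependent, then \eqref{elim} gives
$P_i\in K+KA$, and \eqref{top} gives $H_i\in K+KA$. In both situations
\eqref{squares} yields $B\in K[A]$, so
\begin{equation}\label{cylinder}
g,g',h\in K[A,x_1].
\end{equation}

In the remaining situation $P_1,P_2$ are affine coordinates on the
$(x_0,x_2)$-plane, and by \eqref{elim} $A$ is a linear form in them.
Equation \eqref{squares} says that $b_ih=A\gamma_i-cP_i^2$. Since $h$ is
irreducible, $A$ is not proportional to $P_1$. So $A,P_1,\gamma_1$ are
affine coordinates, and $P_2=\mu A+\nu P_1$ with $\mu\neq0$. Reducing
\eqref{elim} modulo $A$ gives $b_2=\nu^2b_1$. Consequently
\[
\gamma_2=\nu^2\gamma_1+c\mu^2A+2c\mu\nu P_1,\qquad
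\gamma_1\gamma_2-(\nu\gamma_1+c\mu P_1)^2=c\mu^2b_1h.
\]
This is (c), with $\ell=\nu\gamma_1+c\mu P_1$.

\textit{Step 3: \eqref{cylinder} implies (b).}
Put $\rho_i=\partial_ih/\partial_ig$. This function is free of $x_i$, and
$\sigma\rho_i=\rho_{i+1}$. By \eqref{cylinder}, $\rho_0=\rho_2$, so
$\rho_i=\rho_{i+2}$ for all $i$. If $m$ were odd, $\rho_0$ would be
constant, and $\partial_0\partial_1h=\rho_0\partial_0\partial_1g=0$. Hence
$m$ is even, $\rho_0$ involves only odd-indexed variables, and $\rho_1$
involves only even-indexed ones. For $j\in\{0,2\}$,
\[
0\neq\partial_1\partial_jh=\partial_1\rho_0\cdot\partial_jg
=\partial_j\rho_1\cdot\partial_1g.
\]
Thus $\partial_0g/\partial_2g=\partial_0\rho_1/\partial_2\rho_1$ is free of
the odd-indexed variables. Applying powers of $\sigma^2$ shows the same for
$\partial_ig/\partial_jg$ whenever $i,j$ are even. For odd $l$, the
derivative $\partial_{l-1}g$ is free of $x_l$. Hence so is $\partial_ig$
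for every even $i$.

It follows that $g=U+\bar U$, where $U$ involves only even-indexed
variables and $\bar U$ only odd-indexed ones. Split the constant term
equally between them, so that $\sigma$ interchanges $U$ and $\bar U$. Now
$h-\rho_0U$ is free of the even-indexed variables, and $h-\rho_1\bar U$ is
free of the odd-indexed ones. Therefore
$h\in\langle1,U\rangle\otimes\langle1,\bar U\rangle$. By \eqref{cylinder},
the same argument applies to $g'$ with the ratios
$\partial_ig'/\partial_ig$. Since $g'$ has type I, its coefficient of
$U\bar U$ is zero.
\end{proof}

Call a factor of type II \emph{planar} if it satisfies (b), and
\emph{conical} if it satisfies (c). From now on we list the members of
$\mathcal P$ first, then the planar factors, and then all the others.

\begin{lemma}\label{lem:cones}
All but $O(1)$ conical factors are wasteful. If a conical factor exists,
the members of $\mathcal P$ vanish on a common stable subvariety. If
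$\langle g,g'\rangle=\langle U,\bar U\rangle$ with $U$ as in (b), and four
planar factors are proportional to polynomials $U\bar U-r$ with
$r\in\F_p^*$, then every conical factor is wasteful.
\end{lemma}

\begin{proof}
A conical factor contains no $x_i^2$, so
$(\partial_i\ell)^2=\partial_i\gamma_1\cdot\partial_i\gamma_2$ for
$i=0,1,2$. The conical factors therefore fall into $O(1)$ families
$\gamma_1\gamma_2-(\ell_0+k)^2$ with parameter $k\in K$. The slice of two
members with parameters $k\neq k'$ is the smooth conic
\[
\ell_0=-(k+k')/2,\qquad\gamma_1\gamma_2=(k-k')^2/4.
\]
By $(*)$ it gives a stable subvariety, and for fixed $k$ these are distinct.
So all but the first four members of each family are wasteful.

The slice of $g,g'$ is the line $\gamma_1=\gamma_2=0$. On it $x_1=H_g$, so
$x_0$ or $x_2$ is nonconstant. The second assertion follows from $(*)$.

For the last assertion, $\gamma_1\gamma_2$ is not proportional to $U\bar U$,
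since otherwise all $\partial_i\ell$ would vanish. So one of
$\gamma_1,\gamma_2$ is proportional to neither $U$ nor $\bar U$. It has a
simple zero on the conic $U\bar U=r$, at which the other does not vanish.
The slice $\ell^2=\gamma_1\gamma_2$, $U\bar U=r$ is thus absolutely
irreducible. By $(*)$, the four values of $r$ give four stable
subvarieties.
\end{proof}

\subsection{Lines and circles}
Suppose that planar factors exist. Then $\alpha\mapsto U(\hat\alpha)$ maps
$\F_{p^m}$ to $\F_{p^2}$. Each fiber has at most $\Deg U$ elements, and
\begin{equation}\label{degU}
p^{m-2}\leq\Deg U\leq\frac{p^m-1}{p^2-1},\qquad\Deg\bar U=p\Deg U.
\end{equation}
View $\F_{p^2}$ as an affine plane over $\F_p$, with norm $\Nm(x)=x^{p+1}$.
The zero sets of the members of $\mathcal P$ are inverse images of lines,
which are all concurrent or all parallel. The zero set of a planar factor
is the inverse image of a \emph{circle} $\Nm(x-\gamma)=r$ with center
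$\gamma\in\F_{p^2}$. Here $r\in\F_p^*$, because the factor is irreducible.
A circle has $p+1$ points. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:plane}
Let $Y\subseteq\F_{p^2}$ be the union of $k$ circles and of
$j\geq\varepsilon_1p$ lines that are all concurrent or all parallel. Then
$|Y|\leq(j+k)p+O(\sqrt p)$, unless the lines are concurrent and at least
four of the circles are centered at their common point.
\end{lemma}

\section{Minimum distances of codes of large designed distance}
\subsection{Fixed extension degree}

\begin{theorem}\label{thm:distance}
Fix $m\geq2$ and $\varepsilon>0$, and let $p$ be a sufficiently large
prime. Let $\delta$ be a designed distance whose digits in \eqref{digits}
satisfy $e_1<p/16$ and $e_1-e_2\geq\varepsilon p$. Put
$\Theta=e_1(p-1)+2e_2+1$.
\begin{enumerate}[label=(\roman*)]
\item If $m$ is odd, then
\[
e_1p^{m-1}\leq n-d\leq e_1M_m(p).
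\]
The upper bound is attained if $m=3$, and if $m=5$ and $e_2\geq1$.
\item If $m$ is even, then
\[
n-d=\bigl(e_1p+\max\{0,2e_2-e_1\}+O(\sqrt p)\bigr)p^{m-2},
\]
where the implied constant depends only on $m$ and $\varepsilon$.
\item Suppose also that $2e_2-e_1\geq\varepsilon p$. If $m=2$, then
$n-d=\Theta$. If $m\geq4$ is even and $0<e_3<e_1$, then
\[
\Theta p^{m-2}\leq n-d\leq\Theta M_{m/2}(p^2),
\]
and the upper bound is attained if $m=6$ or $4\mid m$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Constructions.}
We have $n-d\geq e_1p^{m-1}$ by \eqref{extremal}, and $M_3(p)=p^2$.

For $m=5$, the quadratic form $Q(x)=\Tr_{\F_{p^5}/\F_p}(x^{1+p^2})$ is
represented by a polynomial of degree $p^4+p^2=M_5(p)$. Its radical is
given by $x^p=-x$, and this forces $x=x^{p^5}=-x$. So $Q$ is nondegenerate,
and it takes each of $(p-1)/2$ values exactly $p^4+p^2$ times
\cite[Theorem~6.27]{LN}. The product of $Q-c$ over $e_1$ such values $c$
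has $e_1M_5(p)$ zeros. Its degree is at most $D$ if $e_2\geq1$.

Now let $m$ be even. In $\F_{p^2}$, choose $e_1-e_2$ lines through $0$
spanned by elements of square norm, and $e_2$ circles $\Nm(x)=r$ with $r$
a nonsquare. The circles miss the lines and one another. The product $f_0$
of their equations takes values in $\F_p$, has degree $e_1p+e_2$, and has
\[
(e_1-e_2)(p-1)+1+e_2(p+1)=\Theta
\]
zeros. Composing $f_0$ with the trace from $\F_{p^m}$ to $\F_{p^2}$ gives
$n-d\geq\Theta p^{m-2}$. For $m=6$ this number is $\Theta M_3(p^2)$.

If $4\mid m$, choose $\beta\in\F_{p^2}$ with $f_0(\beta)\neq0$, and compose
$f_0$ instead with
\[
\beta+\Tr_{\F_{p^4}/\F_{p^2}}\bigl(x^{(p^m-1)/(p^4-1)}\bigr).
\]
This polynomial has degree $M_{m/2}(p^2)$ and takes each value other than
$\beta$ that many times. The degree of the composite has leading digits
$e_1,e_2,0$, so it is at most $D$ if $e_3>0$. By Lemma~\ref{lem:poly},
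these constructions give all the required lower bounds on $n-d$.

\textit{Upper bounds.}
Take $F$ as in \eqref{extremal} and apply Theorem~\ref{thm:factor}. The
second digit of $\Deg F$ is the number of factors of type II, so there are
at most $e_2$ of them. Hence at least $\varepsilon p$ factors have type I,
and Section~IV applies. By Lemmas~\ref{lem:pencil}--\ref{lem:cones}, every
factor that is neither planar nor in $\mathcal P$ is wasteful, apart from
$O(1)$ conical factors.

\textit{Case 1: there is no planar factor.}
This always holds for odd $m$. By \eqref{typeI} and \eqref{waste}, each
factor adds at most $M_m(p)$ zeros, except for $O(1)$ conical factors,
whose total excess is $O(p^{m-2})$. If a conical factor exists, then by
Lemma~\ref{lem:cones} the members of $\mathcal P$ together have at most
\[
|\mathcal P|M_m(p)-(\varepsilon_1-o(1))p^{m-1}
\]
zeros. This loss outweighs the excess. So in either event
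$n-d\leq e_1M_m(p)=e_1p^{m-1}+O(p^{m-2})$. This proves (i).

In the remaining cases there are $k$ planar factors, with
$1\leq k\leq e_2$. Put $j=|\mathcal P|$ and $s=e_1-j-k$. Let $Y$ be the
union of the corresponding $j$ lines and $k$ circles. These $j+k$ factors
together have at most $|Y|\Deg U$ zeros.

\textit{Case 2: $|Y|\leq(j+k)p+O(\sqrt p)$, as in Lemma~\ref{lem:plane}.}
Then \eqref{waste} and \eqref{degU} give $n-d\leq e_1p^{m-1}+O(p^{m-3/2})$.

\textit{Case 3: the lines are concurrent, and four circles are centered at
their common point.}
After adding a constant to $U$, we may take this point to be $0$. By
Lemma~\ref{lem:cones}, all the other $s$ factors are wasteful, so each adds
at most $(p-2)\Deg U$ zeros. Also $|Y|\leq j(p-1)+1+k(p+1)$. Therefore
\begin{equation}\label{case3}
n-d\leq\bigl(\Theta-2(e_2-k)-s\bigr)\Deg U.
\end{equation}
By \eqref{degU}, the right side is at most $\Theta p^{m-2}+O(p^{m-2})$. The
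three cases prove (ii).

Under the hypothesis of (iii), we have
$n-d\geq\Theta p^{m-2}\geq(e_1+\varepsilon)p^{m-1}$, so Case~3 holds. Since
$\Theta<p^2$, \eqref{degU} gives $(\Theta-1)\Deg U<\Theta p^{m-2}$. Hence
\eqref{case3} forces $k=e_2$ and $s=0$, and $n-d\leq\Theta\Deg U$. For
$m=2$ we have $\Deg U=1$, and we are done. For $m\geq4$ and $e_3<e_1$,
\[
(e_1p+e_2)\Deg U=\Deg F\leq D<(e_1p+e_2)(p^{m-2}+p^{m-4}).
\]
So no monomial of $U$ contains $x_{m-4}x_{m-2}$. Since $\sigma^2U=U$, none
contains any $x_ix_{i+2}$. As in \eqref{typeI}, this gives
$\Deg U\leq M_{m/2}(p^2)$ and proves (iii).
\end{proof}

Table~\ref{table} collects the exact values. For fixed $m$ and
$p\to\infty$, the Bose distances $\delta\geq15n/16$ correspond, up to a
vanishing proportion, to the digit strings with $e_2,\ldots,e_m<e_1<p/16$.
Let $\varepsilon$ tend to zero slowly as $p$ grows. The table then covers a
proportion $16^{-m}+o(1)$ of all codes of length $p^m-1$ when
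$m\in\{3,5\}$, and half of that proportion in the other cases.

\begin{table}[ht]
\centering
\caption{Exact minimum distances for $e_1<p/16$,
$e_1-e_2\geq\varepsilon p$ and large $p$}\label{table}
\begin{tabular}{@{}cll@{}}
\toprule
$m$&Further conditions&$d$\\
\midrule
$3$&none&$n-e_1p^2$\\
$5$&$e_2\geq1$&$n-e_1(p^4+p^2)$\\
$2$&$2e_2-e_1\geq\varepsilon p$&$n-\Theta$\\
$6$&$2e_2-e_1\geq\varepsilon p$, \ $0<e_3<e_1$&$n-\Theta p^4$\\
$4\mid m$&$2e_2-e_1\geq\varepsilon p$, \ $0<e_3<e_1$&
$n-\Theta p^2(p^m-1)/(p^4-1)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Arbitrary extension degree}
When $m$ grows, we use Corollary~\ref{cor:necklace} together with the
following lemma on random strings, which is proved in the appendix.

\begin{lemma}\label{lem:digits}
Let $b\geq3$, and let $(e_1,\ldots,e_m)$ be the largest cyclic shift of a
uniformly random string in $\{0,\ldots,b-1\}^m$. With probability tending
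to one as $m\to\infty$, uniformly in $b$, there are $s\geq0$ and $L\geq1$
with $s+L\leq m/2$ and
\begin{equation}\label{window}
\sum_{i=s+1}^{s+L}(e_1-e_i)<e_1-e_L.
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:almostall}
Let $n=p^m-1\to\infty$, where $p\geq37$ is prime and $m\geq2$. Among the
Bose distances $\delta\geq15n/16$, the proportion satisfying
\[
d\bigl(\C_{(p,m,\delta)}\bigr)>\delta+n^{1/3}
\]
tends to one.
\end{theorem}

\begin{proof}
Put $b=\lceil p/16\rceil\geq3$. The Bose distances in question correspond
to the cyclic classes of strings in $\{0,\ldots,b-1\}^m$, and there are at
least $b^m/m$ classes. By passing to subsequences, we may assume that $m$
is fixed or that $m\to\infty$.

Let $m$ be fixed, and let $\varepsilon>0$. At most
$2(\varepsilon p+1)b^{m-1}$ classes have
$\min\{e_2,e_1-e_2\}<\varepsilon p$. This is a proportion at most
$32m\varepsilon+o(1)$. For all other classes,
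Theorem~\ref{thm:distance} gives
\[
d-\delta=D-(n-d)\geq\bigl(\min\{e_2,e_1-e_2\}-O(\sqrt p)\bigr)p^{m-2}
\geq\frac\varepsilon2p^{m-1}>n^{1/3}
\]
once $p$ is large. As $\varepsilon$ is arbitrary, this case is proved.

Let $m\to\infty$. A necklace whose $L$th digit is $0$ has a $0$ among any
$L$ consecutive digits, since otherwise a cyclic shift would be larger. In
a sum of $e_1$ necklaces with digits $e_1,\ldots,e_m$, exactly $e_1-e_L$
summands have $L$th digit $0$. So such a sum never satisfies
\eqref{window}. Suppose that the digits of $D$ satisfy \eqref{window} with
$s+L\leq m/2$. Then the integer $D^*$ of Corollary~\ref{cor:necklace}
differs from $D$ in one of the first $\lfloor m/2\rfloor$ digits. All
digits of $D^*$ are at most $(p-1)/16$, so
\[
d-\delta\geq D-D^*\geq\tfrac{15}{16}\,p^{m/2}>n^{1/3}.
\]
All but at most $2b^{m/2}$ classes consist of exactly $m$ strings. By
Lemma~\ref{lem:digits}, the inequality therefore holds for a proportion of
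the classes that tends to one.
\end{proof}

\section{Conclusion}
Over prime fields with $p\geq37$, primitive narrow-sense BCH codes with
$\delta\geq15n/16$ almost never meet the BCH bound. For fixed $m$ we found
the asymptotic size of the typical gap, and for $m\in\{2,3,5,6\}$ and
$4\mid m$ we found the exact minimum distance of a positive proportion of
all codes.

The constant $1/16$ has not been optimized, and we have not made the
threshold on $p$ in Theorem~\ref{thm:distance} explicit. Our results do not
cover small alphabets, including the binary one, or designed distances
below the stated range. In particular, they do not decide the conjecture of
Ding, Du and Zhou \cite{DDZ} on designed distances $q^t+1$. It remains open
whether $d>d_B$ holds for almost all Bose distances in the full range
$2\leq\delta\leq n$.

\appendix
\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{lem:poly}]
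Write $c_\beta=f(\beta)$ with $f=\sum_{j<n}f_jx^j$. Then
$\sum_\beta c_\beta\beta^i=-f_{n-i}$ for $1\leq i\leq n$. So the vector is
a codeword if and only if $\deg f\leq D$. The case $i=n$ shows that
$f(0)\in\F_p$. The weight is $n$ minus the number of zeros of $f$ in
$\F_{p^m}^*$. Replacing $f(x)$ by a translate $f(x+a)$ preserves the degree
and the number of zeros in $\F_{p^m}$, and some translate does not vanish
at $0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{lem:schwarz}]
Let $\Omega$ be the fraction field of $R/(G)$. It is separable of degree
$k$ over the field generated by any $m-1$ of the variables. Let a prime
denote the $\Bbbk$-derivation of $\Omega$ with $x_1'=1$ and $x_i'=0$ for
$i\geq2$. In $\Omega$ we have $a_1=x_0'\neq0$ and $(i+1)a_{i+1}=a_i'$.

Put $\tau=a_2/a_1$. Then $a_1'=2\tau a_1$, and the hypothesis
$a_1a_3=a_2^2$ gives $\tau'=\tau^2$. By induction, $a_i=a_1\tau^{i-1}$ for
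$i<p$. Hence
\[
(1-\tau v)^k\,G\Bigl(x_0+\frac{a_1v}{1-\tau v},\,x_1+v,\,x_2,\ldots,x_{m-1}\Bigr)
\]
is divisible by $v^p$. It is a polynomial in $v$ of degree at most $2k<p$,
so it is zero. Thus $G$, viewed as a polynomial in its first two variables,
has an absolutely irreducible factor of bidegree $(1,1)$. All its
absolutely irreducible factors are conjugate, so they all have this
bidegree. Let $N_r$ be the algebraic closure of $\Bbbk(x_i:i\neq r,r+1)$ in
$\Omega$. We have shown that
\begin{equation}\label{mobius}
\Omega=N_r(x_r)=N_r(x_{r+1})
\end{equation}
for $r=0$, and applying $\sigma$ gives this for all $r$.

Let $L_r$ be the algebraic closure of $\Bbbk(x_{r+1},\ldots,x_{m-1})$ in
$\Omega$. We claim that $\Omega=L_r(x_0,\ldots,x_{r-1})$ for
$0\leq r\leq m-1$. This is clear for $r=0$. Assume it for some $r\leq m-2$.
Put $L=L_{r+1}$, $\mathbf y=(x_0,\ldots,x_{r-1})$ and
$\nu=[\Omega:L(\mathbf y,x_{r+1})]$. The hypothesis and \eqref{mobius} give
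\[
[L_r:L(x_{r+1})]=\nu=[N_r:L(\mathbf y)].
\]
The extensions $L_r$ and $N_r$ of $L$ are regular and algebraically
independent, hence linearly disjoint \cite[Ch.~VIII, \S4]{Lang}. Their
compositum therefore has degree $\nu^2$ over $L(\mathbf y,x_{r+1})$. It
lies in $\Omega$, so $\nu=1$. Thus $\Omega=N_r(x_r)=L(x_0,\ldots,x_r)$,
which completes the induction. For $r=m-1$ we obtain
$\Omega=\Bbbk(x_0,\ldots,x_{m-2})$, that is, $k=1$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{lem:char}]
Let $\phi_1,\ldots,\phi_M$ be pairwise nonproportional polynomials with the
stated property, and let $s_i$ be the sign of the $i$th sum. For $i\neq j$,
Weil's bound \cite[Theorem~5.41]{LN} gives
$|\sum_{t\in\F_p}\chi(\phi_i(t)\phi_j(t))|\leq3\sqrt p$. By the
Cauchy--Schwarz inequality,
\[
\Bigl(\frac{M|T|}2\Bigr)^2\leq|T|\sum_{t\in\F_p}
\Bigl(\sum_is_i\chi(\phi_i(t))\Bigr)^2\leq|T|\bigl(Mp+3M^2\sqrt p\bigr).
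\]
Hence $M|T|/4\leq p+M|T|/8$, and the lemma follows.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{lem:plane}]
List the lines first. A circle adds more than $p$ points only if it misses
all the lines and all earlier circles. Discard the at most three circles
centered at a common point of the lines. It suffices to show that a set
$\mathcal K$ of remaining circles, disjoint from one another and from the
lines, has size $O(\sqrt p)$. Write $\bar x=x^p$, and choose $\omega\neq0$
with $\bar\omega=-\omega$. Denote the circle $\Nm(x-\gamma)=r$ by
$(\gamma,r)$.

Suppose that the lines are concurrent, say at $0$. All but at most one of
them are spanned by $\xi=t+\omega$, with $t$ in a set $T\subseteq\F_p$. A
circle in $\mathcal K$ has $\gamma\neq0$ and $r\neq\Nm(\gamma)$. The
discriminant of its equation on the line $\F_p\xi$ is
\[
\phi(t)=\bar\gamma^2\xi^2+\gamma^2\bar\xi^2+(4r-2\Nm(\gamma))\xi\bar\xi,
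\]
and this is a nonsquare for all $t\in T$. As a form in $\xi,\bar\xi$ it has
discriminant $16r(r-\Nm(\gamma))\neq0$. By Lemma~\ref{lem:char}, there are
$O(1)$ such polynomials up to scalars. If $(\gamma,r)$ and $(\gamma',r')$
give proportional polynomials, then $(\gamma'/\gamma)^2\in\F_p^*$, which
leaves two cosets of $\F_p^*$ for $\gamma'$. If $\gamma'=\kappa\gamma$ with
$\kappa\in\F_p^*$, then $r'=\kappa^2r$. So $\mathcal K$ is covered by
$O(1)$ families $(\kappa\gamma,\kappa^2r)$ with $\kappa\in\F_p^*$.

Suppose that the lines are parallel. After a multiplication they are
$x+\bar x=t$ with $t\in T$. A circle misses them only if
$(t-\gamma-\bar\gamma)^2-4r$ is a nonzero square for all $t\in T$. By
Lemma~\ref{lem:char}, $\mathcal K$ is covered by $O(1)$ families
$(\gamma+\kappa\omega,r)$ with $\kappa\in\F_p$.

Now take two circles with $\nu=\Nm(\gamma'-\gamma)\neq0$. A point $x$ lies
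on both exactly when $(x-\gamma)\overline{(\gamma'-\gamma)}$ has norm
$\nu r$ and trace $\nu+r-r'$. So the circles are disjoint exactly when
$(\nu+r-r')^2-4\nu r$ is a nonzero square. For parameters
$\kappa\neq\kappa'$ in one family, this quantity is a fixed nonzero
multiple of $(\kappa-\kappa')^2\psi_{\kappa'}(\kappa)$, where
\[
\psi_{\kappa'}(\kappa)=\Nm(\gamma)(\kappa-\kappa')^2-r(\kappa+\kappa')^2
\quad\text{or}\quad
\psi_{\kappa'}(\kappa)=\Nm(\omega)(\kappa-\kappa')^2-4r,
\]
respectively. These quadratics are squarefree, and at most two values of
$\kappa'$ give the same one up to a scalar. Let $T'$ be the set of
parameters from the family that occur in $\mathcal K$. For $\kappa'\in T'$,
the function $\chi\circ\psi_{\kappa'}$ is constant and nonzero on
$T'\setminus\{\kappa'\}$. If $|T'|\geq24\sqrt p$, then
Lemma~\ref{lem:char} gives $|T'|/2\leq8p/|T'|$, which is false. Hence
$|\mathcal K|=O(\sqrt p)$.
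\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{lem:digits}]
Put $c_i=b-1-e_i$. Then $(c_1,\ldots,c_m)$ is the smallest cyclic shift of
a uniformly random string $\mathbf w$, and \eqref{window} follows from
$c_{s+1}+\cdots+c_{s+L}<c_L$. Put $\beta=\lceil b/2\rceil\geq2$ and call a
digit \emph{large} if it is at least $\beta$. A random digit is large with
probability at least $1/3$. Fix positive integers $C$ and $J$, and put
$l=\lceil\log_bm\rceil$ and $L_0=l+J$. It suffices that both of the
following events occur.
\begin{enumerate}[label=(\Alph*)]
\item One of $c_1,\ldots,c_{L_0}$ is large.
\item Some $L_0$ consecutive digits among $c_1,\ldots,c_{\lfloor m/2\rfloor}$
have sum less than $\beta$.
\end{enumerate}

For (A), extend $\mathbf w$ to an infinite sequence of independent uniform
digits. Let $\xi_i\in[0,1]$ be the number whose base-$b$ expansion starts
at the $i$th digit. For $\tau=C/m$ and $i<i'$,
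\[
\Pr(\xi_i\leq\tau,\ \xi_{i'}\leq\tau)\leq\tau^2+\tau b^{i-i'}.
\]
So the number of $i\leq m/2$ with $\xi_i\leq\tau$ has mean at least $C/3$
and variance at most twice its mean. By Chebyshev's inequality, it is
positive with probability at least $1-6/C$. In that event, for large $m$,
the base-$b$ fraction $0.c_1\cdots c_m$ is at most $(C+1)/m$. For each
fixed cyclic shift of $\mathbf w$, the probability that it is this small
and has no large digit in positions $l+1,\ldots,L_0$ is at most
$((C+1)/m+b^{-l})(2/3)^J$. Summing over the $m$ shifts, we see that (A)
fails with probability at most
\begin{equation}\label{failA}
6/C+(C+2)(2/3)^J.
\end{equation}

For (B), divide the positions of $\mathbf w$ into eight arcs of nearly
equal length. Any $\lfloor m/2\rfloor$ cyclically consecutive positions
contain one of them. In each arc, count the occurrences of a large digit
followed by $L_0$ digits with sum less than $\beta$. Overlapping
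occurrences are incompatible and disjoint ones are independent. So the
variance of the count is at most its mean $\mu$. For large $m$,
\[
\mu\geq\frac m{27}\binom{L_0+\beta-1}{L_0}b^{-L_0}.
\]
If $l=1$, this is at least $m2^{-J-1}/(27(J+1)!)$. If $l\geq2$, then
$m>b^{l-1}$, and the binomial coefficient is at least
$\max\{L_0+1,\beta^{J+2}/(J+2)!\}$. Hence $\mu$ is at least
$\max\{lb^{-J-1},b\}$ times a positive constant depending only on $J$.
Since $b^l\geq m$, we get $\mu\to\infty$ uniformly in $b$. By Chebyshev's
inequality, (B) holds with probability tending to one. Finally,
\eqref{failA} can be made arbitrarily small by choosing first $C$ and then
$J$.
\end{proof}

\end{document}
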